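\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{\bf Mirage mediation with a promptly decaying modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli-induced gravitino problem of mirage mediation can be solved
without late entropy production, with conserved $R$-parity, and without altering the
KKLT stabilization. The volume modulus $T$ is given a small kinetic mixing with
$k$ pairs of massive singlets, one of which has a Yukawa coupling. The mixing transmits the
oscillation of $T$ and makes it decay promptly. The supersymmetry breaking transmitted along with it
is suppressed by $(m_{3/2}/m_T)^{2k}$, and vanishes exactly for one form of the mixing.
For $m_{3/2}\simeq100$~TeV, the gravitino branching ratio falls from $1/7$ to
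$2.5\times10^{-13}$ and the modulus decays at a temperature of $10^6$~GeV.
Its gravitino yield is at most $6\times10^{-14}$, whatever share of the energy density
it carries. This is six orders of magnitude below the usual value, and three orders below
the best that dilution by a second modulus of equal energy can achieve.
The direct overproduction of neutralinos by the modulus is removed as well.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Kachru-Kallosh-Linde-Trivedi (KKLT) stabilization~\cite{KKLT}, the volume modulus $T$
acquires an $F$-term whose effect on the soft terms is as large as that of anomaly mediation.
The resulting pattern of supersymmetry (SUSY) breaking is the mirage
mediation~\cite{CFNO,CJO,EYY}, which can ease the fine-tuning of the weak
scale~\cite{CJKO}. The same $F$-term causes a cosmological difficulty. The oscillating modulus
tends to dominate the Universe, and it decays into gravitinos with a branching ratio of
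${\cal O}(0.1)$~\cite{EHT,NY}. The gravitinos then disturb big bang nucleosynthesis (BBN) or
overproduce the lightest supersymmetric particle (LSP). The modulus also produces LSPs
directly, typically after their thermal freeze-out~\cite{BBBD}.

One class of solutions dilutes the gravitinos. Thermal inflation~\cite{LS} does so very
efficiently, but it dilutes a pre-existing baryon asymmetry too.
Akita, Kobayashi, Oikawa and Otsuka~\cite{AKOO}, whose work is our starting point,
used the late decay of an extra modulus with vanishing $F$-term. They reached a gravitino yield
$Y_{3/2}\simeq2\times10^{-12}$ for a branching ratio of $0.01$ and $m_T=5\times10^7$~GeV,
with a reheating temperature of about 7~MeV.
A second class changes the fate of the LSP, through a light axino~\cite{NOY},
decaying neutralinos~\cite{BBD}, or a gravitino heavy enough for its decay products to
annihilate~\cite{NY,JT}. One may also suppress the initial oscillation~\cite{Linde}.

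A third class reduces the branching ratio. This can happen if the scalar partner of the
goldstino is light~\cite{DKMS,EHT2}, although that scalar has its own moduli problem.
Strong stabilization makes $T$ very heavy, but removes the modulus mediation~\cite{LMO}.
Blow-up moduli in the large volume scenario decay quickly and rarely into gravitinos,
but come with a light volume modulus~\cite{CQ}; see also Ref.~\cite{ADS} for modified K\"ahler
potentials. Closest in aim to the present work is Ref.~\cite{Shuhmaher}, where
tachyonic resonance was estimated to deplete a modulus heavier than $10^8$--$10^9$~GeV.

In this paper, we keep the K\"ahler potential, superpotential and uplifting of $T$,
and raise its perturbative total width by about twelve orders of magnitude.
A direct coupling to lighter fields cannot do this, because the
$F$-term of $T$ would make them tachyonic. We avoid this obstacle by coupling $T$
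through kinetic mixing with massive singlets. The decay probes the singlets at the frequency
$m_T$, whereas SUSY breaking probes them at the much lower frequency $m_{3/2}$, where they
hardly respond. Kinetic mixing of chiral singlets was studied as a portal to hidden sectors in
Ref.~\cite{CN}. One of our two models also uses a cancellation between the $F$-terms of the modulus
and the compensator, an idea applied to the Higgs $B$-term in Ref.~\cite{CJKO}.
To our knowledge, the separation of the decay from the SUSY breaking, and the resulting
solution of the gravitino problem, are new.

Sec.~\ref{sec:review} reviews the modulus decay and derives the limits of dilution and
of direct couplings. Sec.~\ref{sec:SUGRA} presents the mechanism in 4D ${\cal N}=1$
supergravity (SUGRA). Sec.~\ref{sec:models} gives two explicit models and their cosmology,
and Sec.~\ref{sec:con} is the conclusion.

\section{Brief review of the modulus decay in the mirage mediation}
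\label{sec:review}

We use the effective action of Refs.~\cite{CFNO,CJKO},\footnote{We set
$\Mp=2.4\times10^{18}$~GeV to unity where it is not displayed. All parameters are taken real.}
\begin{align}
{\cal L}_0&=\int d^4\theta\left[-3|C|^2(T+\bar T)-\theta^2\bar\theta^2|C|^4{\cal P}\right]
+\left[\int d^2\theta\,C^3w(T)+{\rm h.c.}\right],\nonumber\\
w&=w_0-Ae^{-aT},\qquad {\cal P}\propto(T+\bar T)^{n_P}.
\label{eq:L0}
\end{align}
Here $C$ is the chiral compensator, and the visible gauge kinetic functions are proportional to $T$.
An anti D3-brane gives $n_P=0$, and the TeV-scale mirage mediation corresponds to $n_P=1$.

Let $t=\langle T+\bar T\rangle$ and $\sigma=F^C/C$. The non-derivative terms of Eq.~(\ref{eq:L0}) are
\begin{align}
{\cal L}_{\rm aux}={}&-3|C|^2\left[(T+\bar T)|\sigma|^2+F^T\bar\sigma+\bar F^{\bar T}\sigma\right]
\nonumber\\
&+\left[C^3(3\sigma w+F^Tw')+{\rm c.c.}\right]-|C|^4{\cal P}.
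\end{align}
A Minkowski vacuum is a stationary point at which ${\cal L}_{\rm aux}=0$.
Varying $F^T$, $\sigma$ and $T$, and using $w''=-aw'$, we find
\begin{align}
Cw'=3\sigma,\qquad Cw=t\sigma+F^T,\qquad 6\sigma^2-3a\sigma F^T=n_PC^2{\cal P}/t,
\end{align}
while ${\cal L}_{\rm aux}=0$ gives $C^2{\cal P}=3t\sigma^2+6\sigma F^T$. Therefore
\begin{align}
F^T=\frac{(2-n_P)\,\sigma}{a+2n_P/t}.
\label{eq:FT}
\end{align}
The leading term of this relation at large $at$ is well known. No expansion has been made here,
which will matter in Sec.~\ref{sec:model1}.

We choose $\langle C\rangle=t^{-1/2}$, so that masses are those of the Einstein frame, and define
\begin{align}
L=\frac{at}{2}\simeq\ln\frac{\Mp}{m_{3/2}},\qquad
M_0=\frac{F^T}{t},\qquad
\alpha=\frac{\sigma}{LM_0}\simeq\frac{2}{2-n_P}.
\end{align}
$M_0$ is the modulus-mediated gaugino mass. The gravitino mass is
$m_{3/2}=C^3w=\sigma+M_0\simeq\sigma$. The canonically normalized modulus
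$\Phi=\sqrt3\,(T-\langle T\rangle)/t$ has
\begin{align}
m_T\simeq\frac{t^2}{3}C^3|w''|=2L\sigma,\qquad F^\Phi=\sqrt3\,M_0\Mp .
\end{align}
Unless stated otherwise, numerical values refer to the point
\begin{align}
\sigma=10^5\GeV,\qquad L=30,\qquad\alpha=1,\qquad m_T=6\times10^6\GeV.
\label{eq:bench}
\end{align}

The widths of either real component of $\Phi$ are given in Ref.~\cite{NY}.
The width into the twelve gauge multiplets is $12\,d_g^2m_T^3/(64\pi\Mp^2)$, with
$d_g=2/\sqrt3$. The width into gravitino pairs is $d_{3/2}^2m_T^3/(288\pi\Mp^2)$, with
$d_{3/2}=F^\Phi m_T/(m_{3/2}^2\Mp)\simeq2\sqrt3/\alpha$. Thus
\begin{align}
\Gamma_g=\frac{m_T^3}{4\pi\Mp^2},\qquad
\Gamma_{3/2}=\frac{m_T^3}{24\pi\alpha^2\Mp^2}.
\label{eq:widths}
\end{align}
A modulus with total width $\Gamma_T$ that dominates the Universe leaves the
temperature and gravitino yield
\begin{align}
T_d=\left(\frac{90}{\pi^2g_\ast}\right)^{1/4}\sqrt{\Gamma_T\Mp},\qquad
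Y_{3/2}=\frac32B_{3/2}\frac{T_d}{m_T},\qquad B_{3/2}=\frac{\Gamma_{3/2}}{\Gamma_T}.
\label{eq:Y}
\end{align}
At the point (\ref{eq:bench}), $B_{3/2}=1/7$, $T_d\simeq1.7$~GeV and
$Y_{3/2}\simeq6\times10^{-8}$.
Each gravitino gives one LSP. Neglecting their annihilation, these contribute
\begin{align}
\Delta\Omega_{\rm LSP}h^2=\frac{m_{\rm LSP}Y_{3/2}}{3.6\times10^{-9}\GeV},
\label{eq:Omega}
\end{align}
so the target is $Y_{3/2}\lesssim4\times10^{-13}\,(1\,{\rm TeV}/m_{\rm LSP})$.

Let us see how far two simple remedies go. In Ref.~\cite{AKOO}, a second modulus $U$
carries the same energy as $T$ and decays later, at a temperature $T_U$.
This replaces $T_d$ by $T_U$ in the yield (\ref{eq:Y}). Since BBN requires
$T_U\gtrsim4$~MeV~\cite{Hasegawa}, the point (\ref{eq:bench}) is left with
\begin{align}
Y_{3/2}\gtrsim1.4\times10^{-10}.
\label{eq:dilution}
\end{align}

Alternatively, one may enlarge $\Gamma_T$ by a $T$-dependent mass for a pair of
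chiral fields, $W=(M_N+y\Phi)NN^c$ with $M_N<m_T/2$. The width, computed in
Appendix~\ref{app:width}, is
\begin{align}
\Gamma(\Phi\to NN^c)=\frac{y^2\beta}{8\pi}m_T,\qquad
\beta=\sqrt{1-4M_N^2/m_T^2}.
\label{eq:GN}
\end{align}
The scalars of the pair have squared masses $M_N^2\pm|\sigma M_N+yF^\Phi|$.
These are positive only if
\begin{align}
|y|\lesssim\frac{m_T^2}{4\sqrt3\,M_0\Mp}\simeq7\times10^{-10}.
\label{eq:direct}
\end{align}
Then $T_d\lesssim300$~GeV and $Y_{3/2}\gtrsim10^{-10}$, however $M_N$ is tuned within this range.
The obstacle is the $F$-term that the mirage mediation requires.

\section{The prompt-decay mechanism in 4D ${\cal N}=1$ SUGRA}
\label{sec:SUGRA}

We add $k$ pairs of singlets $(P_j,S_j)$ and a Dirac pair of heavy neutrinos $(N,N^c)$.
Like the visible fields, they are sequestered from the uplifting sector.
After absorbing one power of $C$ into each field, the additional Lagrangian is
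\begin{align}
\Delta{\cal L}={}&\int d^4\theta\left[P^\dagger ZP+S^\dagger S+|N|^2+|N^c|^2
+\left({\cal J}\bar P_1+{\rm h.c.}\right)\right]\nonumber\\
&+\Biggl[\int d^2\theta\Bigl(m\hat C\sum_{j=1}^kS_jP_j
+(M_N\hat C+\lambda P_k)NN^c+y_\nu N\ell H_u\Bigr)+{\rm h.c.}\Biggr],
\label{eq:model}
\end{align}
where $\hat C=C/\langle C\rangle$, $\ell$ is a lepton doublet, and
\begin{align}
{\cal J}=c\,\Mp\,\hat C\,e^{-bT},\qquad J\equiv\langle{\cal J}\rangle\ll\Mp,\qquad b>0 .
\end{align}
The matrix $Z$ is symmetric, positive and tridiagonal, with off-diagonal entries $\kappa$.
The modulus thus mixes with the first singlet of a chain, and the Yukawa coupling is attached
to the last one. We will need only $k=1$ and $k=2$.

The singlet masses are $\mu_j=m/\sqrt{z_j}$, where $z_j$ are the eigenvalues of $Z$.
We take $\mu_j>m_T$, with $\mu_j-m_T$ large compared with $\sigma$ and with the singlet widths.
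Lepton number and $R$-parity are conserved, and $y_\nu$ serves only to make $N$ and $N^c$ decay.

Both the decay and the vacuum are governed by the function
\begin{align}
R(\omega)\equiv\omega^2\left[(m^2-\omega^2Z)^{-1}\right]_{k1}
=\frac{\kappa^{k-1}}{\det Z}\prod_{j=1}^k\frac{\omega^2}{\mu_j^2-\omega^2}.
\label{eq:R}
\end{align}
The second equality is Cramer's rule: the relevant minor of a tridiagonal matrix
is triangular, so the cofactor equals $(\kappa\omega^2)^{k-1}$.

\subsection{The vacuum}

The $F$-term of ${\cal J}$ is
\begin{align}
F^{\cal J}=\delta\,\sigma J,\qquad
\delta\equiv1-\frac{bF^T}{\sigma}=1-\frac{bt}{\alpha L}.
\label{eq:delta}
\end{align}
Lepton number allows us to set $N=N^c=0$. The non-derivative terms of Eq.~(\ref{eq:model})
are then
\begin{align}
\Delta{\cal L}_{\rm aux}={}&F_P^\dagger ZF_P+F_S^\dagger F_S\nonumber\\
&+\left[F^{\cal J}\bar F_{P_1}+m\left(F_S\cdot P+S\cdot F_P+\sigma S\cdot P\right)+{\rm c.c.}\right].
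\label{eq:aux}
\end{align}
The variations with respect to $S$, $P$, $F_S$ and $\bar F_P$ give, in this order,
\begin{align}
F_P=-\sigma P,\qquad F_S=-\sigma S,\qquad \bar F_S=-mP,\qquad
ZF_P+F^{\cal J}e_1+m\bar S=0,
\end{align}
with $e_1=(1,0,\dots,0)^T$. The second and third equations imply $\bar S=mP/\sigma$.
The last one becomes $(m^2-\sigma^2Z)P=-\sigma^2\delta J\,e_1$, and hence
\begin{align}
\langle P_k\rangle=-\delta\,J\,R(\sigma),\qquad
\langle F_{P_k}\rangle=-\sigma\langle P_k\rangle .
\label{eq:static}
\end{align}
At this solution $\Delta{\cal L}_{\rm aux}\simeq\delta^2J^2\sigma^4/m^2$.
Its ratio to the uplifting energy $3\sigma^2\Mp^2$ is below $10^{-13}$ in the examples of
Sec.~\ref{sec:models}, so the back-reaction on Eq.~(\ref{eq:FT}) is negligible.

Next we check the scalar masses. An orthogonal rotation of both $P$ and $S$ diagonalizes $Z$,
and gives the singlets the squared masses $\mu_j^2\pm\sigma\mu_j>0$.
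Their small mixing with $\Phi$ does not change these signs.
By Eq.~(\ref{eq:static}), the scalars in $N$ and $N^c$ have
\begin{align}
m_\pm^2=\left(M_N+\lambda\langle P_k\rangle\right)^2\pm\sigma\left|M_N-\lambda\langle P_k\rangle\right| .
\end{align}
The vacuum is therefore a local minimum, with the decay $\Phi\to NN^c$ open, whenever
\begin{align}
6\sigma<M_N\le\frac{m_T}{4},\qquad |\lambda\langle P_k\rangle|\le\frac{M_N}{2}.
\label{eq:cond}
\end{align}

\subsection{The modulus decay}

In the Einstein frame, the mixing term in Eq.~(\ref{eq:model}) appears in the K\"ahler potential as
\begin{align}
K\supset\frac{t}{T+\bar T}\,c\,e^{-bT}\bar P_1+{\rm h.c.}
\supset\epsilon\,\Phi\bar P_1+{\rm h.c.},\qquad
\epsilon=-\frac{(1+bt)J}{\sqrt3\,\Mp}.
\label{eq:eps}
\end{align}
SUGRA effects and the expectation values found above add mass mixings of at most
${\cal O}(\epsilon\sigma)$. These are smaller than the effect of Eq.~(\ref{eq:eps}) by $\sigma/m_T$.
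To this accuracy the fluctuations obey the equations of global SUSY,
\begin{align}
\tfrac14\bar D^2(\bar\Phi+\epsilon\bar P_1)=m_T\Phi,\qquad
\tfrac14\bar D^2(Z\bar P+\epsilon\bar\Phi\,e_1)=mS,\qquad
\tfrac14\bar D^2\bar S=mP .
\end{align}
For a mode of mass $\omega$ we put $\frac14\bar D^2\bar\Phi=\omega\Phi$, $P=p\,\Phi$ and $S=s\,\Phi$,
with real vectors $p$ and $s$. This gives
\begin{align}
\omega(1+\epsilon p_1)=m_T,\qquad \omega(Zp+\epsilon e_1)=ms,\qquad \omega s=mp .
\end{align}
Eliminating $s$, we find $(m^2-\omega^2Z)p=\epsilon\omega^2e_1$. The mode that is mostly modulus
thus has $\omega=m_T[1+{\cal O}(\epsilon^2)]$ and $p_k=\epsilon R(m_T)$.
Through $\lambda P_kNN^c$ it acquires the superpotential coupling $y\Phi NN^c$, with
\begin{align}
y=\lambda\,\epsilon\,R(m_T).
\label{eq:y}
\end{align}
Its width is given by Eq.~(\ref{eq:GN}), with $M_N+\lambda\langle P_k\rangle$ in place of $M_N$.
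This applies to both real components of $\Phi$ and, by SUSY, to the modulino.

The amplitude for decay into two gravitinos is proportional to the $F$-term along the mass
eigenstate~\cite{DKMS,EHT2}. The singlet components of the eigenstate are ${\cal O}(\epsilon)$,
and the singlet $F$-terms are ${\cal O}(\delta J\sigma^2/m)\lesssim|\epsilon|F^\Phi$.
Hence $\Gamma_{3/2}$ changes only by a relative amount ${\cal O}(\epsilon^2)$.
The decay into a modulino and one gravitino, if open, is suppressed by $(\sigma/m_T)^2$ relative to it.
When Eq.~(\ref{eq:GN}) dominates the total width,
\begin{align}
B_{3/2}=\frac{m_T^2}{3\alpha^2\beta\,y^2\Mp^2}.
\label{eq:B}
\end{align}

We can now compare Eqs.~(\ref{eq:static}) and (\ref{eq:y}). The decay involves $R(m_T)$,
while the shift of the vacuum involves $R(\sigma)$. For $\mu_j>m_T$, Eq.~(\ref{eq:R}) gives
\begin{align}
\frac{R(\sigma)}{R(m_T)}=\left(\frac{\sigma}{m_T}\right)^{2k}
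\prod_{j=1}^k\frac{\mu_j^2-m_T^2}{\mu_j^2-\sigma^2}<\frac{1}{(2L)^{2k}} .
\end{align}
Eliminating $J$ with Eq.~(\ref{eq:eps}), we arrive at
\begin{align}
|\lambda\langle P_k\rangle|\le\frac{\sqrt3\,|\delta|}{1+bt}\,\frac{|y|\,\Mp}{(2L)^{2k}} .
\label{eq:main}
\end{align}
Together with Eq.~(\ref{eq:cond}), this replaces the bound (\ref{eq:direct}).
Each singlet pair raises the allowed coupling by a factor $(2L)^2\simeq3600$,
and for $\delta=0$ the restriction disappears.

\section{The prompt-decay mechanism in explicit models}
\label{sec:models}

We set $M_N=m_T/6=10\,\sigma$ and $y_\nu=0.1$. At the point (\ref{eq:bench})
we aim at $|y|=3\times10^{-6}$, which exceeds the bound (\ref{eq:direct}) by a factor of over 4000.
The new fields affect the visible soft masses through $y_\nu$, at the relative order
$y_\nu^2\ln(M_{\rm GUT}/M_N)/8\pi^2\simeq3\times10^{-3}$.

\subsection{Model 1}
\label{sec:model1}

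For the anti D3-brane uplifting, $n_P=0$, Eq.~(\ref{eq:FT}) reads $aF^T=2\sigma$.
The chiral superfield $Ce^{-aT/2}$ therefore has no $F$-term. We take
\begin{align}
k=1,\qquad Z=1,\qquad b=a/2,
\end{align}
so that $\delta=0$. The only term in Eq.~(\ref{eq:aux}) that is linear in the new fields vanishes.
The KKLT vacuum, with all new fields set to zero, is then an exact solution of the
tree-level theory for any value of $c$. The decay coupling is nevertheless nonzero:
\begin{align}
|y|=\frac{\lambda c\,(1+L)\,e^{-L/2}}{\sqrt3}\,\frac{m_T^2}{m^2-m_T^2}.
\end{align}
Since $e^{-L/2}\sim(m_{3/2}/\Mp)^{1/2}$, coefficients of order one give the desired size.
For example,
\begin{align}
m=\sqrt2\,m_T,\qquad\lambda=0.5,\qquad c=1.1
\end{align}
give $J=8\times10^{11}$~GeV and $|y|=3\times10^{-6}$.

Corrections to the K\"ahler potential or to the uplifting will make $\delta$ nonzero.
For these parameters, Eq.~(\ref{eq:static}) gives
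$|\lambda\langle P_1\rangle|=5.6\times10^7\,|\delta|$~GeV, and Eq.~(\ref{eq:cond}) holds
for $|\delta|\lesssim0.009$.

\subsection{Model 2}
\label{sec:model2}

With two singlet pairs, no relation between $a$ and $b$ is needed, and the uplifting exponent is free.
For $bt\ge3$ and $\alpha L\ge4$, Eq.~(\ref{eq:delta}) implies $|\delta|/(1+bt)\le1/4$.
Equation~(\ref{eq:main}) with $k=2$ and $L=30$ then guarantees Eq.~(\ref{eq:cond}) for
\begin{align}
|y|\lesssim2.5\times10^{6}\,\frac{m_T}{\Mp},
\label{eq:ymax}
\end{align}
which is $6\times10^{-6}$ at the point (\ref{eq:bench}).
This covers the TeV-scale mirage mediation, $\alpha=2$.

As an example, let $b=a/3$. Then ${\cal J}$ is proportional to the dynamical scale of the
gaugino condensate in Eq.~(\ref{eq:L0}). With
\begin{align}
Z=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad m=\sqrt2\,m_T,\qquad
\lambda=0.01,\qquad c=0.82,
\end{align}
we find $\mu_j^2=\frac43m_T^2$ and $4m_T^2$, $R(m_T)=2/3$, $J=8.9\times10^{13}$~GeV and
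$|\epsilon|=4.5\times10^{-4}$. Again $|y|=3\times10^{-6}$. The induced mass is
\begin{align}
|\lambda\langle P_2\rangle|\simeq
\begin{cases}3\times10^3\GeV&(\alpha=1),\\ 6\times10^3\GeV&(\alpha=2),\end{cases}
\end{align}
far below $M_N=10^6$~GeV. A direct mixing $r{\cal J}\bar P_2$ would add
$\lambda r\delta J\sigma^2/m^2$ to this mass. For $\alpha=1$ it is harmless if $|r|\lesssim0.01$.

In both models, the form of Eq.~(\ref{eq:model}) is stable against loops of the new fields.
Omitted superpotential terms, such as $S_je^{-bT}$, are not generated, by the
non-renormalization theorem. The singlets have non-gravitational interactions only through
$M_N\hat C+\lambda P_k$, so their divergent K\"ahler correction is proportional to
$|M_N\hat C+\lambda P_k|^2$. It changes $Z_{kk}$, which keeps $Z$ tridiagonal, and adds a source
of order $\lambda M_N$, whose effect on $\lambda\langle P_k\rangle$ is of order $\lambda^2M_N\sigma^2/m^2$.

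\subsection{The gravitino and dark matter abundances}

As in Refs.~\cite{EHT,NY,AKOO}, we assume that the scalars oscillate around the vacuum
after inflation, and we treat their decays as sudden.
We make no assumption on how the energy is shared among them.

The modulus decays when $H\simeq\Gamma_T$, and produces the gravitino number density
\begin{align}
n_{3/2}=2B_{3/2}\frac{\rho_T}{m_T}\le2B_{3/2}\frac{\rho}{m_T},
\end{align}
where $\rho$ is the total energy density. If radiation dominates after the decay,
the ratio of $\rho$ to the entropy density is $3T_d/4$.
If another oscillating field dominates, $n_{3/2}/\rho$ stays constant until that field decays,
and $T_d$ is replaced by a lower temperature. In both cases Eq.~(\ref{eq:Y}) is an upper bound.
Eliminating $\Gamma_T$ in favor of $T_d$, with $g_\ast=228.75$, we obtain
\begin{align}
Y_{3/2}\le\left(\frac{90}{\pi^2g_\ast}\right)^{1/2}\frac{m_T^2}{16\pi\alpha^2\Mp T_d}
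\simeq\frac{6\times10^{-14}}{\alpha^2}
\left(\frac{m_T}{6\times10^6\GeV}\right)^2\left(\frac{10^6\GeV}{T_d}\right),
\label{eq:Yfinal}
\end{align}
where Eq.~(\ref{eq:GN}) gives
\begin{align}
T_d\simeq0.089\,|y|\sqrt{\beta\,m_T\Mp}.
\label{eq:Td}
\end{align}
Both of our examples have $\Gamma_T\simeq2\times10^{-6}$~GeV, to be compared with
$\Gamma_g=3\times10^{-18}$~GeV, and $T_d\simeq10^6\GeV=m_T/6$.
Table~\ref{tab} compares the result with those of Sec.~\ref{sec:review}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & $B_{3/2}$ & last reheating & $Y_{3/2}$\\ \hline
KKLT alone~\cite{EHT,NY} & $1/7$ & $1.7$~GeV & $6\times10^{-8}$\\
Extra modulus~\cite{AKOO}, Eq.~(\ref{eq:dilution}) & $1/7$ & $\gtrsim4$~MeV & $\gtrsim1.4\times10^{-10}$\\
Direct coupling, Eq.~(\ref{eq:direct}) & $\gtrsim4\times10^{-6}$ & $\lesssim300$~GeV & $\gtrsim10^{-10}$\\
Models 1 and 2 & $2.5\times10^{-13}$ & $10^6$~GeV & $6\times10^{-14}$\\ \hline
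\end{tabular}
\caption{Gravitino production at the point (\ref{eq:bench}) in a moduli-dominated Universe.}
\label{tab}
\end{table}

Let us verify that the vacuum width applies at the time of decay.
The amplitude is then at most $|\Phi|=\sqrt\rho/m_T\simeq1.4\times10^6$~GeV,
so the oscillating part of the mass of $N$ is $|y\Phi|\lesssim4$~GeV.
This is much smaller than $M_N$, and also than the width
$\Gamma_N\simeq y_\nu^2M_N/8\pi\simeq400$~GeV. There is thus no kinematic blocking, and the
decay products disappear before they can build up large occupation numbers.
Thermal masses, of order $\lambda T_d$ and $y_\nu T_d$, are small compared with $m_T$.
Thermal occupation factors can only increase the rate, as shown in Appendix~\ref{app:width}.

The singlets do not recreate the problem. Every eigenvector of $Z$ has a nonzero $k$th component,
so they all decay into $NN^c$, with widths of order $\lambda^2\mu_j/16\pi\gg\Gamma_T$.
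Their widths into gravitinos are only of order $\epsilon^2\mu_j^3/\Mp^2$.

The result is not special to the point (\ref{eq:bench}). By Eq.~(\ref{eq:Td}), the choice $T_d=m_T/6$
needs $|y|\simeq2(m_T/\Mp)^{1/2}$. This satisfies Eq.~(\ref{eq:ymax}) for all
$m_{3/2}\gtrsim30$~TeV, and leads to
\begin{align}
Y_{3/2}\le\frac{0.024}{\alpha^2}\,\frac{m_T}{\Mp}.
\label{eq:scaling}
\end{align}
For $m_{3/2}=30$~TeV the bound is $2\times10^{-14}$, below the BBN limit of about
$10^{-12}$~\cite{KKM,AKOO}. For the reference mass of Ref.~\cite{AKOO}, $m_T=5\times10^7$~GeV,
it is $5\times10^{-13}$. Their diluted yield, evaluated with the same modulus couplings
($B_{3/2}=1/7$), is $3\times10^{-11}$.

We turn to the dark matter. The temperature $T_d$ lies far above the freeze-out temperature of a
TeV-scale LSP, so the superparticles produced by the modulus thermalize.
The relic abundance is the standard thermal one, plus the contribution (\ref{eq:Omega}) of the gravitinos.
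At the point (\ref{eq:bench}), those from the modulus add
\begin{align}
\Delta\Omega_{\rm LSP}h^2\lesssim0.017\left(\frac{m_{\rm LSP}}{1\,{\rm TeV}}\right),
\end{align}
and a quarter of this for $\alpha=2$. A baryon asymmetry generated below $T_d$ is not diluted.

Gravitinos are also produced by thermal scattering, with
$Y_{3/2}^{\rm th}\simeq2\times10^{-12}\,(T_R/10^{10}\GeV)$ for a reheating temperature $T_R$~\cite{KKM}.
This is negligible for $T_R=T_d$. If another field reheats the Universe earlier and the modulus never dominates,
the ordinary bound on $T_R$ applies.
Thermal production also limits any further gain. For a dominant modulus at the point (\ref{eq:bench}),
the sum of Eq.~(\ref{eq:Yfinal}) and $Y_{3/2}^{\rm th}$ has a minimum of $7\times10^{-15}$ as a function of $T_d$.
Our examples are thus within a factor of ten of the best that any enhancement of the total width can achieve.

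\section{Conclusion}
\label{sec:con}

We have shown that the KKLT modulus can mediate SUSY breaking and still decay promptly.
When it couples to lighter fields through kinetic mixing with massive singlets, its decay is controlled by
$R(m_T)$ and the transmitted SUSY breaking by $R(m_{3/2})$.
The hierarchy $m_T\gg m_{3/2}$, which opens the gravitino channel in the first place,
then permits a total width large enough to make that channel irrelevant.
One singlet pair suffices if the mixing is proportional to $e^{-aT/2}$, and two suffice for a generic exponent.
Compared with the dilution by an extra modulus~\cite{AKOO}, the gravitino yield at
$m_{3/2}\simeq100$~TeV is smaller by a factor of more than 2000.
No relation between initial amplitudes is required, and the LSP freezes out thermally.

These results are derived in the 4D effective theory, with tree-level widths and sudden decays.
They rest on three assumptions. First, the couplings in Eq.~(\ref{eq:model}), including
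singlet masses within one or two orders of magnitude of $m_T$, are technically natural,
but we have not obtained them from a compactification.
Second, the modulus must not overshoot the KKLT barrier~\cite{KL}, as in any cosmology based on this vacuum.
Third, the singlets must settle in the minimum found in Sec.~\ref{sec:SUGRA}.
It is a local minimum, since the $B$-terms lower the potential at large $NN^c$.
The tunneling action in that direction scales as $1/\lambda^2$ at fixed $\lambda J$, and hence at fixed $y$,
so the lifetime can be made long. We have not studied the nonlinear stage just after inflation,
which determines the initial conditions that lead to this vacuum.

\appendix

\section{Decay width into the heavy neutrinos}
\label{app:width}

A unitary rotation gives $NN^c=(N_1^2+N_2^2)/2$, so it suffices to treat
\begin{align}
W=\frac{m_T}{2}\Phi^2+\frac12(M_N+y\Phi)N_1^2
\end{align}
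and double the result. Write $\Phi=(\varphi+i\eta)/\sqrt2$ and $N_1=(u+iv)/\sqrt2$,
and let $\Psi$ be the Majorana fermion in $N_1$. The cubic interactions are
\begin{align}
-{\cal L}_3=\frac{y}{2\sqrt2}\Bigl[&(2M_N+m_T)\varphi u^2+(2M_N-m_T)\varphi v^2+2m_T\,\eta uv
\nonumber\\
&+\varphi\bar\Psi\Psi-i\eta\bar\Psi\gamma_5\Psi\Bigr].
\end{align}
In terms of $\Gamma_0=y^2\beta\,m_T/(32\pi)$, the two-body widths are
\begin{align}
\Gamma(\varphi\to uu,vv)&=(2-\beta^2)\,\Gamma_0, & \Gamma(\varphi\to\Psi\Psi)&=\beta^2\,\Gamma_0,\nonumber\\
\Gamma(\eta\to uv)&=\Gamma_0, & \Gamma(\eta\to\Psi\Psi)&=\Gamma_0 .
\end{align}
Each line sums to $2\Gamma_0$. Including $N_2$ gives $4\Gamma_0$, which is Eq.~(\ref{eq:GN}).

In a bath at temperature $T_d$, the net damping rate into bosons is multiplied by
$\coth x$, and that into fermions by $\tanh x$, where $x=m_T/(4T_d)$.
The bosonic channels carry at least half of each width, and $\coth x+\tanh x\ge2$.
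The damping rate is therefore not smaller than the vacuum width.

\end{document}
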